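\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\step}[1]{\par\smallskip\noindent\emph{Step #1.}}
\nc{\kk}{\Bbbk}
\nc{\Bun}{\on{Bun}}
\nc{\LS}{\on{LS}}
\nc{\Gch}{{\check G}}
\nc{\Dmod}{\mathfrak D}
\nc{\QCoh}{\on{QCoh}}
\nc{\ICoh}{\on{IndCoh}}
\nc{\Coh}{\on{Coh}}
\nc{\Perf}{\on{Perf}}
\nc{\Vect}{\on{Vect}}
\nc{\Hom}{\on{Hom}}
\nc{\Nat}{\on{Nat}}
\nc{\Maps}{\on{Maps}}
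\nc{\Spec}{\on{Spec}}
\nc{\cone}{\on{cone}}
\nc{\id}{\on{id}}
\nc{\Ad}{\on{Ad}}
\nc{\St}{\on{St}}
\nc{\uSt}{\underline{\St}}
\nc{\Psid}{\on{Ps-Id}}
\nc{\oblv}{\mathsf{oblv}}
\nc{\ind}{\mathsf{ind}}
\nc{\Par}{\mathsf{Par}}
\nc{\DL}{\mathsf{DL}}
\nc{\T}{\mathsf T}
\nc{\dR}{\mathrm{dR}}
\nc{\ad}{\mathrm{ad}}
\nc{\BM}{\mathrm{BM}}
\nc{\sms}{\mathrm{ss}}
\nc{\stargen}{{*\text{-}\mathrm{gen}}}
\nc{\sotimes}{\overset{!}{\otimes}}
\nc{\ol}{\overline}
\nc{\wt}{\widetilde}
\nc{\C}{\mathcal C}
\nc{\E}{\mathcal E}
\nc{\F}{\mathcal F}
\nc{\M}{\mathcal M}
\nc{\N}{\mathcal N}
\nc{\B}{\mathcal B}
\nc{\Y}{\mathcal Y}
\nc{\cO}{\mathcal O}
\nc{\cP}{\mathcal P}
\nc{\cS}{\mathcal S}
\nc{\DD}{\mathbb D}
\nc{\LL}{\mathbb L}
\nc{\fg}{\mathfrak g}
\nc{\fs}{\mathfrak s}
\nc{\fp}{\mathfrak p}
\nc{\fq}{\mathfrak q}
\nc{\fri}{\mathfrak i}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\tcof}{tcof}

\begin{document}

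\title{Deligne-Lusztig duality and the geometric Langlands equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Beraldo's conjecture that, under the geometric Langlands equivalence, the D-modules on $\Bun_G$ generated by $*$-extensions correspond to the quasi-coherent sheaves supported on semisimple $\Gch$-local systems. We also prove its refinement, which matches the composite of the naive and miraculous dualities with the action of the Steinberg sheaf. Both results hold for every reductive group and in every genus. The proof characterizes the two functors by one universal property, generalizing that of a Serre functor. We show moreover that their images generate the subcategories in question, but exhaust them only for tori or in genus zero.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper answers three questions about the geometric Langlands equivalence:
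\begin{itemize}
\item what corresponds to the composite of the naive and miraculous dualities of $\Bun_G$;
\item what corresponds to the D-modules generated by $*$-extensions;
\item whether all such D-modules lie in the image of that composite.
\end{itemize}
The answers are Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. The first two were conjectured by D. Beraldo in \cite{Be1}. Theorem \ref{thm:D} removes the hypothesis on singular support from the full faithfulness theorem of that paper.

\ssec{The two conjectures}

\sssec{}
Let $\kk$ be an algebraically closed field of characteristic zero, $X$ a smooth connected projective curve of genus $g$ over $\kk$, and $G$ a connected reductive group. A \emph{$*$-extension} is an object $(j_U)_*\F\in\Dmod(\Bun_G)$, where $j_U:U\hookrightarrow\Bun_G$ is a quasi-compact open substack. These objects generate a subcategory $\Dmod(\Bun_G)^\stargen$.

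The kernels $\Delta_*\omega_{\Bun_G}$ and $\Delta_!\kk_{\Bun_G}$ define the naive and miraculous functors
$$
\Psid_*,\ \Psid_!:\Dmod(\Bun_G)^\vee\longrightarrow\Dmod(\Bun_G).
$$
The second is an equivalence by \cite[Theorem 0.1.6]{Ga1}. Put
$$
\T_G:=\Psid_*\circ\Psid_!^{-1},\qquad d_G:=2\dim\Bun_G+\dim Z_G.
$$

\sssec{}
Let $\LS_G$ be the derived stack of de Rham $G$-local systems. A parabolic $P$ with Levi $M$ gives maps $\fp_P:\LS_P\to\LS_G$, $\fq_P:\LS_P\to\LS_M$ and $\fri_P:\LS_M\to\LS_P$. A local system is \emph{semisimple} if it is induced from an irreducible local system for some Levi subgroup. Equivalently, each of its reductions to a parabolic reduces further to the Levi.

Beraldo's \emph{Steinberg D-module} is
$$
\St_G:=\cone\Big(\colim_{P\in\Par'}\,(\fp_P)_*\omega_{\LS_P}\to\omega_{\LS_G}\Big),
$$
where $\Par'$ is the poset of proper standard parabolics. We write $\underline\M$ for the quasi-coherent sheaf underlying a D-module $\M$.

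Let $\Dmod(\LS_G)^\sms$ consist of those $\M$ such that $\fp_P^!\M$ is in the image of $(\fri_P)_*$ for every $P$. Following \cite[Section 1.4]{Be1}, we define $\QCoh(\LS_G)^\sms$ as the subcategory generated by the objects $\underline\M\otimes\F$, with $\M\in\Dmod(\LS_G)^\sms$ and $\F\in\QCoh(\LS_G)$.

\sssec{}
The geometric Langlands conjecture is now a theorem \cite{GLC}. After a choice of theta characteristic, which removes the half-twist, it provides an equivalence
$$
\LL_G:\Dmod(\Bun_G)\xrightarrow{\ \simeq\ }\ICoh_\N(\LS_\Gch).
$$
Let $\Xi:\QCoh(\LS_\Gch)\hookrightarrow\ICoh_\N(\LS_\Gch)$ be the standard embedding and $\Psi$ its right adjoint. In \cite[Sections 1.2 and 1.5]{Be1} it is conjectured that $\LL_G$ carries
\begin{itemize}
\item[(I)] the subcategory $\Dmod(\Bun_G)^\stargen$ to $\QCoh(\LS_\Gch)^\sms$;
\item[(II)] the functor $\T_G[-d_G]$ to $\Xi\circ(\uSt_\Gch\otimes-)\circ\Psi$.
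\end{itemize}

\ssec{Main results}

We prove both conjectures. Of the geometric Langlands theorem, we need only the existence of an equivalence.

\begin{mainthm}\label{thm:A}
Let $\LL:\Dmod(\Bun_G)\to\ICoh_\N(\LS_\Gch)$ be any equivalence of DG categories, for instance $\LL_G$. Then
$$
\LL\circ\T_G[-d_G]\circ\LL^{-1}\simeq\Xi\circ(\uSt_\Gch\otimes-)\circ\Psi.
$$
\end{mainthm}

\begin{mainthm}\label{thm:B}
Let $\LL$ be as above.
\begin{enumerate}
\item $\LL$ restricts to an equivalence $\Dmod(\Bun_G)^\stargen\simeq\Xi\big(\QCoh(\LS_\Gch)^\sms\big)$.
\item An object of $\QCoh(\LS_\Gch)$ belongs to $\QCoh(\LS_\Gch)^\sms$ if and only if its fiber vanishes at every non-semisimple geometric point.
\item $\T_G(\F)\simeq0$ if and only if the fiber of $\Psi\LL(\F)$ vanishes at every semisimple geometric point.
\end{enumerate}
\end{mainthm}

\sssec{}
Beraldo showed that the right-hand side of Theorem \ref{thm:A} is the spectral Deligne-Lusztig functor $\DL^{\mathrm{spec}}_\Gch$, see \cite[Section 3]{Be1}. L. Chen \cite{Ch}, who takes $[G,G]$ simply connected, showed that $\T_G[-d_G]$ is the automorphic Deligne-Lusztig functor $\DL_G$. In that setting, Theorem \ref{thm:A} therefore reads
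$$
\LL_G\circ\DL_G\simeq\DL^{\mathrm{spec}}_\Gch\circ\LL_G.
$$

\sssec{}
The two subcategories in Theorem \ref{thm:B}(1) are generated by the images of the two functors. One cannot in general replace ``generated by'' with ``equal to''.

\begin{mainthm}\label{thm:C}
The following conditions are equivalent:
\begin{enumerate}
\item the essential image of $\T_G$ is $\Dmod(\Bun_G)^\stargen$;
\item the essential image of $\uSt_\Gch\otimes-$ is $\QCoh(\LS_\Gch)^\sms$;
\item $G$ is a torus or $g=0$.
\end{enumerate}
\end{mainthm}

\begin{rem}
This corrects \cite[Sections 1.4, 2.1 and 6.2]{Be1}, where (1) and (2) are asserted for all $G$ and $X$. The arguments given there lift the colimit of a single diagram of generators, whereas forming the generated subcategory requires iterated colimits. Our counterexample does not affect the D-module version of (2) proved in that paper.
\end{rem}

\sssec{}
By \cite[Section 5]{Be1}, tensoring with $\uSt_G$ is fully faithful on coherent sheaves with nilpotent singular support. Neither nilpotence nor boundedness is needed.

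\begin{mainthm}\label{thm:D}
Let $\E,\F\in\QCoh(\LS_G)$, and assume that every cohomology sheaf of $\F$ is coherent. Then the map $\Hom(\E,\F)\to\Hom(\uSt_G\otimes\E,\uSt_G\otimes\F)$ is an isomorphism.
\end{mainthm}

\ssec{Generalized Serre functors}

\sssec{}
The conditional argument for (I) and (II) in \cite{Be1} compares the two Deligne-Lusztig complexes term by term. It requires $\LL_G$ to be compatible with the enhanced Eisenstein series and constant terms of \cite{Ga2}, coherently in the parabolic. The third paper of \cite{GLC} proves compatibilities of this kind for one parabolic at a time; we know of no proof of the coherent version. We bypass it by means of the following notion.

\begin{defn}
Let $\C$ be a compactly generated DG category. A \emph{generalized Serre functor} on $\C$ is a continuous functor $S:\C\to\C$ with an isomorphism
\begin{equation}\label{eq:serre}
\Hom_\C(S(c),e)\simeq\Nat\big(\id_\C,\ \Hom_\C(c,-)\otimes e\big),
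\end{equation}
natural in the compact object $c$ and the arbitrary object $e$.
\end{defn}

By the Yoneda lemma, $S$ is unique if it exists, so every equivalence intertwines generalized Serre functors. For proper $\C$ one recovers the usual Serre functor. The categories that concern us are in general not proper.

\sssec{}
Miraculous duality implies that $\T_G$ is a generalized Serre functor on $\Dmod(\Bun_G)$. Hence $\ICoh_\N(\LS_\Gch)$ has one too, and we compute it. The wonderful compactification yields a morphism from the diagonal D-module of $\LS_\Gch$ to a shift of $\omega\boxtimes\St_\Gch$. By \eqref{eq:serre}, this gives a map from $S(\cO)$ to a shift of the Steinberg sheaf. We check on fibers that the map is an isomorphism.

The existence of $S$ on the spectral side is thus imported from the automorphic side. We do not compare the individual terms of the Deligne-Lusztig complexes, and we treat only the de Rham setting.

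\ssec{Earlier work}

For proper categories, the relation between Serre functors and pseudo-identity functors is due to Gaitsgory and Yom Din \cite{GY}. It is applied in \cite{AGKRRV} to automorphic sheaves with nilpotent singular support. The idea of transporting Serre functors across Langlands duality appears in \cite{Be2} for $X=\mathbb P^1$. Noden \cite{No} computes the Serre functor of an affine quotient stack with a unique closed orbit as a local cohomology functor. The Steinberg sheaf takes the place of local cohomology in our situation.

The use of the wonderful compactification in Deligne-Lusztig duality is familiar from \cite{BBK} and \cite{Ch}. The topological step in Section \ref{ssec:local} is a form of the classical identification of the topological Tits building with a sphere, see \cite{Mi}. Finally, the temperedness of $*$-extensions, which is part of Theorem \ref{thm:B}(1), was proved in \cite{Be3}.

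\ssec{Structure of the paper}

Section \ref{sec:serre} treats generalized Serre functors and the automorphic side. Section \ref{sec:diag} relates the Steinberg D-module to the diagonal of $\LS_G$. We prove Theorem \ref{thm:A} in Section \ref{sec:A}, Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:BC}, and Theorem \ref{thm:D} in Section \ref{sec:D}.

\ssec{Conventions and notation}

We follow \cite{AG,DG1,GR}. DG categories and functors are $\kk$-linear, and $\Hom$ and $\Nat$ denote complexes. The subcategory \emph{generated} by a collection of objects is the smallest stable full subcategory that contains them and is closed under colimits. For D-modules, $f_*$ is the de Rham pushforward. We write $\ind:\ICoh\rightleftarrows\Dmod:\oblv$ for the adjunction for right D-modules.

A \emph{geometric point} is a map $\sigma$ from $\Spec K$, where $K\supseteq\kk$ is algebraically closed. The functor $\sigma^!$ is extension of scalars to $K$, followed by pullback to the resulting rational point.

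Let $I$ index the simple roots $\alpha_i$. The poset $\Par$ of standard parabolics is the cube of subsets $J_P\subseteq I$. For a diagram $A_P$ on this cube, put $\tcof_PA_P:=\cone(\colim_{P\in\Par'}A_P\to A_G)$.

\section{Generalized Serre functors and miraculous duality}\label{sec:serre}

\ssec{Formal properties}

Let $\C$ be a compactly generated DG category with a generalized Serre functor $S$.

\begin{lem}\label{lem:linear}
Suppose that $\QCoh(\Y)$ acts on $\C$, for some stack $\Y$. Then $S(\E\otimes c)\simeq\E\otimes S(c)$, naturally in $\E\in\Perf(\Y)$ and in the compact object $c$.
\end{lem}

\begin{proof}
The functor $\E^\vee\otimes-$ is both left and right adjoint to $\E\otimes-$. Hence, for every $e$,
\begin{align*}
\Hom(S(\E\otimes c),e)&\simeq\Nat\big(\id,\Hom(c,\E^\vee\otimes-)\otimes e\big)\simeq\Nat\big(\E\otimes-,\Hom(c,-)\otimes e\big)\\
&\simeq\Nat\big(\id,\Hom(c,-)\otimes(\E^\vee\otimes e)\big)\simeq\Hom(\E\otimes S(c),e).\qedhere
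\end{align*}
\end{proof}

\begin{lem}\label{lem:fiber}
Assume that $\Hom(c,y)$ is cohomologically bounded for all compact $c,y$. Let $K\supseteq\kk$ be a field. Let $\Phi:\C\to\Vect_K$ be a continuous functor such that $\Phi(y)$ is finite dimensional in each degree for every compact $y$. Then
$$
\Hom_K(\Phi S(c),K)\simeq\Nat\big(\Phi,\Hom(c,-)\otimes K\big),
$$
naturally in the compact object $c$. If $\beta:S(c)\to e$ corresponds to $\theta$ under \eqref{eq:serre}, and $\lambda\in\Hom_K(\Phi(e),K)$, then this isomorphism sends $\lambda\circ\Phi(\beta)$ to $(\id\otimes\lambda)\circ\Phi(\theta)$.
\end{lem}

\begin{proof}
Let $\Phi^R$ be the right adjoint of $\Phi$; it need not be continuous. For a bounded complex $V\in\Vect$, the map $V\otimes\Phi^R(K)\to\Phi^R(V\otimes K)$ is an isomorphism. Indeed, applying $\Hom(y,-)$ with $y$ compact gives
$$
V\otimes\Hom_K(\Phi(y),K)\longrightarrow\Hom_K(\Phi(y),V\otimes K),
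$$
which is an isomorphism because $\Phi(y)$ is finite dimensional in each degree.

Natural transformations out of a continuous functor can be computed on compact objects, and there $\Hom(c,-)$ takes bounded values. Thus
$$
\Hom(S(c),\Phi^RK)\simeq\Nat\big(\id,\Hom(c,-)\otimes\Phi^RK\big)\simeq\Nat\big(\id,\Phi^R(\Hom(c,-)\otimes K)\big).
$$
Adjunction gives the first assertion. The second follows from the naturality of \eqref{eq:serre} in $e$.
\end{proof}

\ssec{The automorphic side}

\sssec{}
By \cite[Section 4]{DG2}, the category $\Dmod(\Bun_G)$ is compactly generated. Its compact objects are the $(j_U)_!\F$, where $\F\in\Dmod(U)$ is compact and $U$ runs through a cofinal family of quasi-compact opens, called cotruncative.

We use the following form of Verdier duality from \cite[Section 7.3]{DG1}. If $\M$ is coherent and $e$ is an arbitrary D-module, then
\begin{equation}\label{eq:verdier}
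\Hom(\kk_{\Bun_G},\M\sotimes e)\simeq\Hom(\DD\M,e).
\end{equation}
Both sides are limits over quasi-compact opens, so the lack of quasi-compactness is harmless.

\begin{prop}\label{prop:aut}
\leavevmode
\begin{enumerate}
\item $\T_G$ is a generalized Serre functor on $\Dmod(\Bun_G)$.
\item $\T_G$ is fully faithful on compact objects, and its image generates $\Dmod(\Bun_G)^\stargen$.
\item $\Hom(c,y)$ is bounded for all compact $c,y\in\Dmod(\Bun_G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c$ be compact. Then $b:=\Psid_!^{-1}(c)$ is compact in $\Dmod(\Bun_G)^\vee$, so it is the functional $\Hom(c',-)$ for a compact object $c'$. The assignment $c\mapsto c'$ is an anti-equivalence of the subcategory of compact objects. For compact $y$, Verdier duality on $\Bun_G\times\Bun_G$ and \eqref{eq:verdier} give
$$
\Hom(y,\Psid_*(b))\simeq\Hom(c'\boxtimes y,\Delta_*\omega)\simeq\Hom(\Delta_!\kk,\DD c'\boxtimes\DD y)\simeq\Hom(y,\DD c').
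$$
Therefore $\T_G(c)\simeq\DD c'$, naturally in $c$. Since $\DD (j_U)_!\F\simeq(j_U)_*\DD\F$ and $(j_U)_*$ is continuous, this proves (2). (This part is already observed in \cite[Section 2.1]{Be1}.)

For (1), precompose both functors on the right of \eqref{eq:serre} with the equivalence $\Psid_!$. The identity becomes the functor with kernel $\Delta_!\kk$. The functor $\Hom(c,-)\otimes e$ becomes $\Hom(b,-)\otimes e$, whose kernel is $c'\boxtimes e$. Hence
$$
\Nat\big(\id,\Hom(c,-)\otimes e\big)\simeq\Hom(\Delta_!\kk,c'\boxtimes e)\simeq\Hom(\kk,c'\sotimes e)\simeq\Hom(\DD c',e)\simeq\Hom(\T_G(c),e).
$$

For (3), write $c=(j_U)_!\F$. As $U$ is smooth and QCA, \cite[Theorem 8.1.1]{DG1} reduces us to the case $\F=\ind(\E)$ with $\E$ perfect. Then $\Hom(c,y)\simeq\Gamma(U,\E^\vee\otimes\oblv(y|_U))$. This complex is bounded, because $y|_U$ is coherent and $\Gamma(U,-)$ has finite cohomological dimension.
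\end{proof}

\section{The Steinberg D-module and the diagonal of $\LS_G$}\label{sec:diag}

We now work on the spectral side and write $G$ in place of $\Gch$, except where both groups appear. Put
$$
Y:=\LS_G,\qquad \St:=\St_G,\qquad Z:=Z_G,\qquad z:=\dim Z,\qquad n:=(2g-2)\dim G.
$$

\ssec{Preliminaries}

\sssec{}\label{sss:geom}
We recall a standard presentation of $Y$, cf. \cite[Section 10.6]{AG}. The stack $Y$ is quasi-compact, so it lies over a quasi-compact open $U\subseteq\Bun_G$. Choose an effective divisor $D$ such that $H^1(X,\fg_\cP\otimes\Omega_X(D))=0$ for all $\cP\in U$. The sections of $\fg_\cP\otimes\Omega_X(D)$ over $X$ and over $D$ form vector bundles $V_0$ and $V_1$ on $U$.

Connections with poles bounded by $D$ form a $V_0$-torsor $Y'\to U$. The closed embedding $\iota:Y\to Y'$ is the derived zero locus of the polar part, which is a section of $V_1$. An invariant form on $\fg$ identifies the cotangent complex of $U$ with $[V_0\to V_1]$, in degrees $0$ and $1$. The three maps $Y\to Y'\to U\to\Spec\kk$ then give
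\begin{equation}\label{eq:CY}
\omega_Y\simeq\det V_1\otimes(\det V_0)^{-1}\otimes\big(\det V_0\otimes(\det V_1)^{-1}\big)[n]\simeq\cO_Y[n].
\end{equation}

An embedding $G\subseteq GL_m$ makes $Y$ affine over a quasi-compact open of $\Bun_{GL_m}$. Using Quot schemes, we see that each connected component of $Y$ has the form $\wt Y/GL_N$, with $\wt Y$ a quasi-smooth quasi-projective derived scheme.

\begin{lem}\label{lem:points}
Let $\Y=\wt\Y/R$, with $R$ reductive and $\wt\Y$ quasi-smooth and quasi-projective. Let $\sigma$ run through the geometric points of $\Y$.
\begin{enumerate}
\item Every $\F\in\QCoh(\Y)$ lies in the subcategory generated by the objects $\sigma_*\sigma^*\F$.
\item The functors $\sigma^!$ are jointly conservative on $\ICoh(\Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the projection formula, it suffices to prove (1) for $\F=\cO_\Y$. Since $R$ is reductive, $\cO_\Y$ is a retract of the pushforward of $\cO_{\wt\Y}$. A finite \v Cech complex and the Postnikov filtration reduce us to modules over classical Noetherian rings. For such a ring, the residue fields generate the derived category \cite{Ne}.

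Assertion (2) is local in the smooth topology. On a scheme, $!$-restriction to a closed subscheme and restriction to its complement are jointly conservative. By Noetherian induction we may therefore assume that the scheme is smooth, and then (1) applies.
\end{proof}

\sssec{}\label{sss:mono}
Fix $x\in X(\kk)$. Let $\sigma$ be a geometric point of $Y$, trivialized at $x$, and let $\Gamma\subseteq G$ be its Tannakian monodromy group. Then $\on{Aut}(\sigma)=G^\Gamma$, the centralizer of $\Gamma$. The local system $\sigma$ is semisimple exactly when $\Gamma$ is $G$-completely reducible. In characteristic zero, this means that $\Gamma$ is reductive, possibly disconnected \cite{Se}.

Let $V$ be a representation of $G$ and $W\subseteq\mathbb P(V)$ a closed invariant subvariety. Then $\Maps(X_\dR,W/G)\to Y$ is schematic and proper. Indeed, its source is closed in the base change of $\fp_Q:\LS_Q\to\LS_{GL(V)}$, where $Q$ is the stabilizer of a line.

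Flat line subbundles of $V_\sigma$ correspond to $\Gamma$-stable lines in $V$. So evaluation at $x$ maps the fiber of $\Maps(X_\dR,W/G)$ over $\sigma$ properly and bijectively onto the fixed locus $W^\Gamma$. It is thus a universal homeomorphism, and for D-module purposes we identify the two.

\sssec{}\label{sss:quoted}
We quote three facts.
\begin{itemize}
\item[(a)] $\St$ belongs to $\Dmod(Y)^\sms$; see \cite[Sections 1.4 and 4.2]{Be1}.
\item[(b)] The fiber $\sigma^!\St\simeq\sigma^*\uSt$ is zero if $\sigma$ is not semisimple, and has total dimension one if $\sigma$ is semisimple; see \cite[Section 4.3]{Be1}.
\item[(c)] (Contraction principle.) The functor $\fri_P^!:\Dmod(\LS_P)\to\Dmod(\LS_M)$ is left adjoint to $\fq_P^!$; see \cite[Appendix C]{DG2} and \cite[Section 5.1]{Be1}.
\end{itemize}

\ssec{A morphism out of the diagonal}

Our aim is to construct a morphism in $\Dmod(Y\times Y)$,
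\begin{equation}\label{eq:vartheta}
\vartheta:\Delta_*\omega_Y\longrightarrow\omega_Y\boxtimes\St[z].
\end{equation}

\sssec{}\label{sss:wonder}
Let $\ol G$ be the wonderful compactification of $G_\ad$, with the action of $G\times G$ extending $(g_1,g_2)\cdot a=g_2ag_1^{-1}$. We use the following properties, see \cite[Section 6.1]{BK}.

The variety $\ol G$ embeds equivariantly in the projectivization of a representation. Its boundary is a union of invariant divisors $D_i$, $i\in I$. Put $\ol G_P:=\bigcap_{i\notin J_P}D_i$. There are maps
$$
\pi_P:\ol G_P\longrightarrow G/P,
$$
compatible with inclusions of parabolics, invariant under the first copy of $G$ and equivariant for the second.

The closure of the maximal torus contains a chart $\mathbb A^I$ with coordinates $t_i=\alpha_i^{-1}$. In this chart $D_i$ is given by $t_i=0$, and $\pi_P$ sends $\mathbb A^I\cap\ol G_P$ to the base point. A point $t\in\mathbb A^I$ is fixed under conjugation by the standard Levi attached to $\{i:t_i=1\}$, since it lies in the closure of the center of that Levi.

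\sssec{}
Put $\ol Y_P:=\Maps(X_\dR,\ol G_P/(G\times G))$. By Section \ref{sss:mono}, applied to $G\times G$, the maps $\ol\Delta_P:\ol Y_P\to Y\times Y$ are proper. The $\ol Y_P$ form a cube of closed substacks of $\ol Y_G$, closed under intersections. The complement of those with $P\neq G$ is
$$
Y^\circ:=\Maps(X_\dR,G_\ad/(G\times G))\simeq Y\times\LS_Z.
$$
Here we use $G\times_{G_\ad}G\simeq G\times Z$, choosing the identification so that the projection to $Y$ is the second component of $\Delta^\circ:Y^\circ\to Y\times Y$.

The Mayer-Vietoris formula gives $\Delta^\circ_*\omega_{Y^\circ}\simeq\tcof_P(\ol\Delta_P)_*\omega_{\ol Y_P}$. The maps $\pi_P$ induce a morphism of cubes $\ol Y_P\to Y\times\LS_P$, all of whose terms are proper over $Y\times Y$. Proper pushforward of dualizing sheaves therefore yields
\begin{equation}\label{eq:open}
\Delta^\circ_*\omega_{Y^\circ}\longrightarrow\tcof_P\ \omega_Y\boxtimes(\fp_P)_*\omega_{\LS_P}=\omega_Y\boxtimes\St.
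\end{equation}

\sssec{}\label{sss:center}
It remains to account for the center. We have $\Delta=\Delta^\circ\circ(\id_Y\times\epsilon)$, where $\epsilon:\on{pt}\to\LS_Z$ is the trivial local system. The map $\epsilon$ is the composite of $\epsilon_0:\on{pt}\to BZ$ and of $BZ\to\LS_Z$, which is a closed embedding on classical truncations.

Since $Z$ is the product of a torus and a finite group, $(\epsilon_0)_*\kk\simeq(\epsilon_0)_!\kk[z]$. Hence
\begin{equation}\label{eq:center}
\Hom(\epsilon_*\kk,\omega_{\LS_Z})\simeq\Hom((\epsilon_0)_*\kk,\omega_{BZ})\simeq\kk[-z].
\end{equation}
Choose a generator $\tau:(\epsilon_0)_*\kk\to\omega_{BZ}[z]$. Its pullback to the point is the augmentation $C_*^\BM(Z)\simeq C_*(Z)[z]\to\kk[z]$. Consequently, the fiber of the morphism $\tau$ is a finite extension of objects $\mathcal L\otimes\omega_{BZ}[m]$, with $\mathcal L$ a local system and $m\geq z$.

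The morphism $\tau$ induces $\Delta_*\omega_Y\to\Delta^\circ_*\omega_{Y^\circ}[z]$. We define $\vartheta$ as its composite with the shift of \eqref{eq:open}.

\ssec{The fibers of $\vartheta$}\label{ssec:local}

Let $\sigma$ be a geometric point over $K$. Pulling $\vartheta$ back to $Y\times\{\sigma\}$ gives a morphism on $Y_K$,
$$
\vartheta_\sigma:\sigma_*K\longrightarrow\omega_{Y_K}\otimes\sigma^!\St[z].
$$

\begin{thm}\label{thm:local}
For every geometric point $\sigma$, composition with $\vartheta_\sigma$ is an isomorphism
$$
\Hom_K(\sigma^!\St[z],K)\xrightarrow{\ \simeq\ }\Hom_{\Dmod(Y_K)}(\sigma_*K,\omega_{Y_K}).
$$
\end{thm}

\begin{proof}
The construction commutes with extension of scalars, so we may take $K=\kk$. We first compute the right-hand side, and then show that the map is nonzero when $\sigma$ is semisimple.

\step{1}
Suppose that $\sigma$ is irreducible. For $P\neq G$, the stack $\ol Y_P$ maps to $Y\times\LS_P$, so its base change to $Y\times\{\sigma\}$ is empty. The base change of $Y^\circ$, namely $\LS_Z$, is therefore proper over $Y$. The map $\sigma$ is the composite of $\epsilon$ with this proper map. By adjunction and \eqref{eq:center},
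$$
\Hom(\sigma_*\kk,\omega_Y)\simeq\kk[-z].
$$
The same argument applies to every Levi subgroup of $G$.

\step{2}
Let $\sigma$ be arbitrary, and let $\sigma_P$ be a reduction to a parabolic $P$. The properness of $\fp_P$ and the contraction principle give
$$
\Hom(\sigma_*\kk,\omega_Y)\simeq\Hom\big((\sigma_P)_*\kk,\fq_P^!\omega_{\LS_M}\big)\simeq\Hom\big(\fri_P^!(\sigma_P)_*\kk,\omega_{\LS_M}\big).
$$
By base change, $\fri_P^!(\sigma_P)_*\kk$ is the pushforward of the dualizing sheaf of $\mathcal R:=\LS_M\times_{\LS_P}\{\sigma_P\}$.

If $\sigma$ is not semisimple, we can choose $\sigma_P$ so that $\mathcal R$ is empty. The right-hand side of the theorem then vanishes. So does the left-hand side, by Section \ref{sss:quoted}(b).

If $\sigma$ is semisimple, choose $\sigma_P$ induced from an irreducible $\sigma_M$. The reduced scheme of $\mathcal R$ is the affine space $H^0(X_\dR,\mathfrak u_{\sigma_M})$, where $\mathfrak u$ is the nilradical of $\on{Lie}P$. Since $\fq_P\circ\fri_P=\id$, the map $\mathcal R\to\LS_M$ is constant with value $\sigma_M$. Thus $\fri_P^!(\sigma_P)_*\kk$ is a shift of $(\sigma_M)_*\kk$. By Step 1, the right-hand side has total dimension one, as does the left-hand side.

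It now suffices to prove that $\vartheta_\sigma\neq0$ for semisimple $\sigma$. We show that its fiber at $\sigma$ is nonzero.

\step{3}
Let $\Gamma$ be the monodromy group of $\sigma$; it is reductive. Put $H:=G^\Gamma$ and $h:=\dim H-z$. The group $H/Z$ is open and closed in $G_\ad^\Gamma$, because $\fg^\Gamma\to\fg_\ad^\Gamma$ is surjective. By Section \ref{sss:mono}, the fiber of $\vartheta$ at $(\sigma,\sigma)$ is the composite
$$
C_*^\BM(H)\xrightarrow{\ \tau\ }C_*^\BM(H/Z)[z]\longrightarrow C_*^\BM(G_\ad^\Gamma)[z]\xrightarrow{\ \pi[z]\ }\sigma^!\St[z].
$$
Here $\pi$ is induced by the maps $\pi_P$:
$$
\pi:C_*^\BM(G_\ad^\Gamma)\simeq\tcof_PC_*(\ol G_P^\Gamma)\longrightarrow\tcof_PC_*((G/P)^\Gamma)\simeq\sigma^!\St.
$$

The variety $H/Z$ is smooth and affine of dimension $h$. Its Borel-Moore homology with coefficients in a local system therefore lies in degrees $\geq h$. By Section \ref{sss:center}, the fiber of the first arrow lies in homological degrees $\geq h+z$. Hence $H^\BM_{h+z}(H)\to H^\BM_h(H/Z)$ is surjective.

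We are reduced to finding a class in $H_h^\BM(G_\ad^\Gamma)$, carried by the identity component, that is not killed by $\pi$. This problem involves only the pair $\Gamma\subseteq G$, and de Rham homology commutes with extension of scalars. So we may assume that $\kk=\mathbb C$ and work with singular chains.

\step{4}
Let $G_c\subseteq G$ be a maximal compact subgroup adapted to the maximal torus. After conjugation, we may assume that $\Gamma_c:=\Gamma\cap G_c$ is Zariski dense in $\Gamma$. Put $\fs:=\sqrt{-1}\,\on{Lie}(G_c\cap[G,G])$. The space $\fs^{\Gamma_c}$ is a real form of $\fg_\ad^\Gamma$, so it has real dimension $h$.

Every $\xi\in\fs$ can be written as $\Ad_u\xi^+$, with $u\in G_c$ and a unique dominant $\xi^+$. Set $a_i(\xi):=\alpha_i(\xi^+)\geq0$. The stabilizer of $\xi^+$ in $G_c$ lies in the standard Levi attached to $\{i:a_i(\xi)=0\}$. Define
$$
\B:=\{\xi\in\fs: a_i(\xi)\leq1\text{ for all }i\},\qquad
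\B_P:=\{\xi\in\B:a_i(\xi)=1\text{ for all }i\notin J_P\},
$$
and
$$
\kappa:\B\longrightarrow\ol G,\qquad\Ad_u\xi^+\longmapsto u\cdot t(\xi)\cdot u^{-1},\qquad\text{where }t(\xi):=(1-a_i(\xi))_{i\in I}\in\mathbb A^I.
$$
The map $\kappa$ is well defined by the last assertion of Section \ref{sss:wonder}. It is continuous because $G_c\times[0,1]^I\to\B$ is a quotient map. It is $G_c$-equivariant, it sends $0$ to $1$, and $\kappa^{-1}(\ol G_P)=\B_P$.

The composite $\pi_P\circ\kappa:\B_P\to G/P$ sends $\Ad_u\xi^+$ to $uP$. We claim that it is a $G_c$-equivariant homotopy equivalence. Let $\varpi_P$ be the dominant element with $\alpha_i(\varpi_P)=0$ for $i\in J_P$ and $\alpha_i(\varpi_P)=1$ otherwise. Then $uP\mapsto\Ad_u\varpi_P$, for $u\in G_c$, is an equivariant section. The formula
$$
\Ad_u\xi^+\longmapsto\Ad_u\big((1-s)\xi^++s\varpi_P\big),\qquad0\leq s\leq1,
$$
retracts $\B_P$ equivariantly onto this section. The retraction is well defined since, for $\xi\in\B_P$, the stabilizer of $\xi^+$ fixes $\varpi_P$.

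\step{5}
Pass to $\Gamma_c$-fixed points. By Step 4, each map $\B_P^{\Gamma_c}\to(G/P)^\Gamma$ is a homotopy equivalence. Hence the composite
$$
\tcof_PC_*(\B_P^{\Gamma_c})\xrightarrow{\ \kappa\ }C_*^\BM(G_\ad^\Gamma)\xrightarrow{\ \pi\ }\sigma^!\St
$$
is an isomorphism.

The function $\max_ia_i$ is continuous, positively homogeneous, and positive away from $0$. So $\B^{\Gamma_c}$ is a closed ball of dimension $h$, whose boundary is $\bigcup_{P\neq G}\B_P^{\Gamma_c}$. These sets are compact and semialgebraic, so Mayer-Vietoris identifies the first term with the chains of the ball relative to its boundary, that is, with $\mathbb C[h]$.

The open ball is connected and contains $0$, so $\kappa$ maps it to the identity component of $G_\ad^\Gamma$. The image of its fundamental class is the class required in Step 3.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\ssec{The spectral Serre functor}

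Put $\C:=\ICoh_\N(Y)$. By \cite{AG}, this category is compactly generated by $\Coh_\N(Y)$, which is preserved by Serre duality $\DD=\mathcal Hom(-,\omega_Y)$.

\begin{thm}\label{thm:spec}
Suppose that $\C$ has a generalized Serre functor $S$, and that $\Hom(c,y)$ is bounded for all compact $c,y\in\C$. Then
$$
S\simeq\Xi\circ(\uSt\otimes-)\circ\Psi\,[n+z].
$$
\end{thm}

\begin{proof}
We show that $S$ factors through $\Psi$, and then compute $S(\cO_Y)$.

\step{1}
Let $\sigma$ be a geometric point over $K$, and let $c\in\Coh_\N(Y)$. The functor $\sigma^!$ takes coherent sheaves to complexes that are finite dimensional in each degree. Lemma \ref{lem:fiber} therefore gives
$$
\Hom_K(\sigma^!S(c),K)\simeq\Nat\big(\sigma^!|_\C,\Hom(c,-)\otimes K\big).
$$

Serre duality \cite[Section 4.4]{DG1} identifies continuous functors $\ICoh(Y)\to\Vect_K$ with objects of $\ICoh(Y_K)$. The functor $\sigma^!$ corresponds to $\sigma_*^{\ICoh}K$, and $\Hom(c,-)\otimes K$ corresponds to $(\DD c)_K$. Since $\DD$ preserves $\Coh_\N(Y)$, continuous functors $\C\to\Vect_K$ are likewise objects of $\ICoh_\N(Y_K)$. Restriction of functors to $\C$ corresponds to the right adjoint of the inclusion $\ICoh_\N(Y_K)\subseteq\ICoh(Y_K)$.

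In either of these two categories, $\Hom(\F,e)\simeq\Hom_{\QCoh}(\Psi\F,e)$ whenever $e$ is coherent. Indeed, this is clear for compact $\F$, and it extends to colimits. It follows that restriction to $\C$ does not change the complex of natural transformations from $\sigma^!$ to $\Hom(c,-)\otimes K$. We obtain
\begin{equation}\label{eq:fiberS}
\Hom_K(\sigma^!S(c),K)\simeq\Hom_{\ICoh(Y_K)}\big(\sigma_*^{\ICoh}K,(\DD c)_K\big)\simeq\Hom_{\QCoh(Y_K)}\big(\sigma_*K\otimes\Psi(c),\omega_{Y_K}\big),
\end{equation}
naturally in $c$.

\step{2}
The outer terms of \eqref{eq:fiberS} send colimits in $c$ to limits, so they are isomorphic for every $c\in\C$. If $\Psi(c)\simeq0$, then $\sigma^!S(c)\simeq0$ for all $\sigma$, and hence $S(c)\simeq0$ by Lemma \ref{lem:points}. Therefore $S\simeq S\circ\Xi\circ\Psi$.

The category $\QCoh(Y)$ is compactly generated by $\Perf(Y)$. Lemma \ref{lem:linear} and continuity now give
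\begin{equation}\label{eq:factor}
S(-)\simeq\Psi(-)\otimes S(\cO_Y).
\end{equation}

\step{3}
Put $\cS:=\oblv(\St)[z]$. This is the result of acting by $\uSt[z]$ on $\omega_Y$. By \eqref{eq:CY},
$$
\cS\simeq\Xi(\uSt)[n+z]\in\C.
$$
Consider the following composite in $\ICoh(Y\times Y)$:
$$
\Delta_*^{\ICoh}\omega_Y\longrightarrow\oblv(\Delta_*\omega_Y)\xrightarrow{\ \vartheta\ }\omega_Y\boxtimes\cS.
$$
The first arrow is the canonical one, induced by the map from $Y$ to the formal completion of $Y\times Y$ along $\Delta$. It commutes with $!$-base change.

The source of the composite is the kernel of the identity functor. Its target is the kernel of $\Gamma^{\ICoh}(Y,-)\otimes\cS=\Hom(\cO_Y,-)\otimes\cS$. Restricting to $\C$, we get $\theta:\id_\C\to\Hom(\cO_Y,-)\otimes\cS$. By \eqref{eq:serre}, it corresponds to a morphism
$$
\beta:S(\cO_Y)\longrightarrow\cS.
$$

\step{4}
We prove that $\sigma^!(\beta)$ is an isomorphism for every $\sigma$. We have $\ind(\sigma_*^{\ICoh}K)\simeq\sigma_*K$ in $\Dmod(Y_K)$. So \eqref{eq:fiberS}, for $c=\cO_Y$, gives
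$$
\Hom_K(\sigma^!S(\cO_Y),K)\simeq\Hom_{\ICoh(Y_K)}(\sigma_*^{\ICoh}K,\omega_{Y_K})\simeq\Hom_{\Dmod(Y_K)}(\sigma_*K,\omega_{Y_K}).
$$
By the last assertion of Lemma \ref{lem:fiber}, the dual of $\sigma^!(\beta)$ is given by composition with $\sigma^!\circ\theta$.

On kernels, $\sigma^!\circ\theta$ is the pullback to $Y\times\{\sigma\}$ of the composite in Step 3. The first arrow of that composite pulls back to the unit of the adjunction $(\ind,\oblv)$ on $\sigma_*^{\ICoh}K$. The second pulls back to $\oblv(\vartheta_\sigma)$. Thus the dual of $\sigma^!(\beta)$ is the map of Theorem \ref{thm:local}, which is an isomorphism.

By Lemma \ref{lem:points}, $\beta$ is an isomorphism. We conclude by \eqref{eq:factor}, since $\Xi$ is $\QCoh(Y)$-linear.
\end{proof}

\ssec{Conclusion of the proof}

Let $\LL$ be an equivalence as in Theorem \ref{thm:A}. By Proposition \ref{prop:aut}, the functor $\LL\circ\T_G\circ\LL^{-1}$ is a generalized Serre functor on $\ICoh_\N(\LS_\Gch)$, and $\Hom$ complexes between compact objects of that category are bounded. Theorem \ref{thm:spec} applies to $\Gch$. The shift is
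$$
(2g-2)\dim\Gch+\dim Z_\Gch=2\dim\Bun_G+\dim Z_G=d_G.
$$
This proves Theorem \ref{thm:A}. \qed

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:BC}

\ssec{Semisimple support}

\begin{prop}\label{prop:ss}
The following subcategories of $\QCoh(Y)$ coincide:
\begin{enumerate}
\item the subcategory generated by the image of $\uSt\otimes-$;
\item $\QCoh(Y)^\sms$;
\item the subcategory of objects with zero fiber at every non-semisimple geometric point;
\item the subcategory generated by the objects $\sigma_*K$, with $\sigma:\Spec K\to Y$ semisimple.
\end{enumerate}
\end{prop}

\begin{proof}
The inclusion of (1) in (2) follows from Section \ref{sss:quoted}(a). A non-semisimple $\sigma$ has a reduction $\sigma_P$ that is not in the image of $\fri_P$. By base change, every object of $\Dmod(Y)^\sms$ has zero fiber at $\sigma$, so (2) is contained in (3).

Lemma \ref{lem:points} shows that (3) is contained in (4). Finally, for semisimple $\sigma$, the object $\uSt\otimes\sigma_*K$ is a shift of $\sigma_*K$, by Section \ref{sss:quoted}(b). So (4) is contained in (1).
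\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (2) is contained in Proposition \ref{prop:ss}. By Theorem \ref{thm:A}, $\LL$ matches the subcategories generated by the images of $\T_G$ and of $\Xi\circ(\uSt_\Gch\otimes-)\circ\Psi$. Propositions \ref{prop:aut}(2) and \ref{prop:ss} identify these subcategories, which proves (1).

For (3), Theorem \ref{thm:A} shows that $\T_G(\F)\simeq0$ if and only if $\uSt_\Gch\otimes\Psi\LL(\F)\simeq0$. By Lemma \ref{lem:points} this can be tested on geometric fibers, and we conclude by Section \ref{sss:quoted}(b).
\end{proof}

\ssec{Proof of Theorem \ref{thm:C}}

\sssec{}
Conditions (1) and (2) are equivalent by Theorems \ref{thm:A} and \ref{thm:B}. For a torus, $\St=\omega_Y$. For $g=0$, the reduced stack of $Y$ is $BG$ and $\St$ has one-dimensional fiber, so $\St$ is a shift of $\omega_Y$. In both cases $\uSt\otimes-$ is an equivalence, and (2) holds.

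Assume from now on that $g\geq1$ and that the spectral group $G$ is not a torus. We construct an object of $\QCoh(Y)^\sms$ that is not of the form $\uSt\otimes\F$.

\sssec{}
Choose a nonzero regular $1$-form $\eta$ on $X$, and the $\mathfrak{sl}_2$-triple $(\mathsf e,\mathsf h,\mathsf f)$ of a root. Let $A:=\kk[a,b]$, graded by $\deg a=2$ and $\deg b=-2$. The connections $d+(a\mathsf e+b\mathsf f)\eta$ on the trivial bundle, with the action of the coroot, define a map
$$
f:W:=\Spec(A)/\mathbb G_m\longrightarrow Y.
$$
We identify $\QCoh(W)$ with the derived category of graded $A$-modules.

If $ab\neq0$ or $a=b=0$, the corresponding local system reduces to a torus, so it is semisimple. If $a\neq0$ and $b=0$, its monodromy group is $\mathbb G_a$, because $\eta$ is nonzero in $H^1_\dR(X)$. In that case it is not semisimple.

\begin{lem}\label{lem:weights}
Let $\cP\in\Perf(Y)$ and $Q:=f^*(\uSt\otimes\cP)$. There is an integer $w_0$ such that, for every $m\geq1$, the derived tensor product $Q\otimes_AA/(b^m)$ vanishes in all weights greater than $w_0$.
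\end{lem}

\begin{proof}
Put $Q':=Q\otimes_AA/(b)$, a complex of graded $\kk[a]$-modules. By Section \ref{sss:quoted}(b), its fiber at $a=1$ is zero, so $Q'[a^{-1}]\simeq0$. Its fiber at $a=0$ has finite total dimension. Hence there is $w_0$ such that $a:Q'_w\to Q'_{w+2}$ is an isomorphism for $w>w_0$. For such $w$ we get $Q'_w\simeq Q'[a^{-1}]_w\simeq0$.

The complex $Q\otimes_AA/(b^m)$ is a finite extension of the complexes $b^iQ'$, $0\leq i<m$. Since $b$ has negative weight, the same bound holds for it.
\end{proof}

\sssec{}
Put $t:=ab$. For $m\geq1$, let $E_m:=A/(a^{2m},b^{2m})$, with generator $1_m$. Define a graded module
$$
E:=\Big(\bigoplus_{m\geq1}E_m\ \oplus\ \bigoplus_{j\geq1}A\,s_j\Big)\Big/\big(s_j-t\,s_{j+1}-1_j\big)_{j\geq1},\qquad\deg s_j=0.
$$
It fits in an exact sequence
$$
0\longrightarrow\bigoplus_mE_m\longrightarrow E\longrightarrow A[t^{-1}]\longrightarrow0.
$$
The derived fibers of $E$ therefore vanish on the two punctured coordinate axes. By Lemma \ref{lem:points}, $E$ lies in the subcategory generated by skyscrapers at the remaining points of $W$, and these map to semisimple local systems. As $f_*$ is continuous, Proposition \ref{prop:ss} gives $f_*E\in\QCoh(Y)^\sms$.

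Let $\rho_m:E\to E_m$ be the projection on $\bigoplus_{m'}E_{m'}$, extended by $\rho_m(s_j)=t^{m-j}$ for $j\leq m$ and $\rho_m(s_j)=0$ for $j>m$. This respects the relations. For $r\geq0$ we have
\begin{equation}\label{eq:nonzero}
\rho_m(a^rs_1)=a^{r+m-1}b^{m-1}\neq0\qquad\text{whenever }m\geq r.
\end{equation}

\sssec{}
Suppose that $f_*E\simeq\uSt\otimes\F$. Write $\F$ as a filtered colimit of perfect complexes. Since $\cO_Y$ is compact, the section $s_1:\cO_Y\to f_*E$ factors through $\uSt\otimes\cP$ for some perfect $\cP$. By adjunction, there are a morphism $\phi:Q=f^*(\uSt\otimes\cP)\to E$ and a class $s\in H^0(Q)$ of weight zero with $\phi(s)=s_1$.

Take $w_0$ from Lemma \ref{lem:weights}, and choose $r\geq1$ with $2r>w_0$. For each $m$, the morphism $\rho_m\circ\phi$ factors through $Q\otimes_AA/(b^{2m})$, which vanishes in weight $2r$. Thus $\rho_m(a^rs_1)=0$ for every $m$. This contradicts \eqref{eq:nonzero} and proves Theorem \ref{thm:C}. \qed

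\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

Both sides of the asserted isomorphism send colimits in $\E$ to limits, so we may assume that $\E$ is perfect. For $\F\in\QCoh(Y)$, put
$$
C(\F):=\cone\big(\Hom(\E,\F)\to\Hom(\uSt\otimes\E,\uSt\otimes\F)\big).
$$
If $\F$ is perfect, then $C(\F)\simeq0$. This is a case of Beraldo's theorem; it also follows from Theorem \ref{thm:A} and Proposition \ref{prop:aut}(2).

\step{1}
We claim that $C$ has finite cohomological amplitude. Write a component of $Y$ as $\wt Y/GL_N$, as in Section \ref{sss:geom}, and embed an affine open of $\wt Y$ in an affine space. By Kashiwara's lemma, the restriction of $\St$ to this open is pulled back from a bounded complex of D-modules on the affine space.

Polynomial rings have finite global dimension. So, on this open, $\uSt$ is a finite extension of shifts of projective modules, possibly of infinite rank. The same then holds for $\uSt\otimes\E$. Hence $\uSt\otimes-$ and $\Hom(\uSt\otimes\E,-)$ have finite amplitude on this open.

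Finally, $\Hom$ on $\wt Y$ is computed by a finite \v Cech complex, and $\Hom$ on $\wt Y/GL_N$ is a retract of $\Hom$ on $\wt Y$. This proves the claim.

\step{2}
Let $\F$ have coherent cohomology sheaves. By Step 1, each cohomology group of $C(\F)$ depends only on a bounded truncation of $\F$. So we may assume that $\F\in\Coh(Y)^{\leq0}$.

Let $\iota:Y\to Y'$ be the closed embedding of Section \ref{sss:geom}. Since $Y'$ is smooth, $\iota^*\iota_*\F$ is perfect. The counit $\iota^*\iota_*\F\to\F$ is surjective on $H^0$. Its cone $\F_1$ therefore lies in $\Coh(Y)^{\leq-1}$, and $C(\F)\simeq C(\F_1)$.

Iterating, we find $\F_j\in\Coh(Y)^{\leq-j}$ with $C(\F)\simeq C(\F_j)$ for every $j$. By Step 1, $C(\F)\simeq0$. \qed

\end{document}
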